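\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\begin{document}

\title{Compact dimensions and the specific heat of quantum many--body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the discontinuity of the specific heat of a trapped Bose gas can reveal about compact extra dimensions. The discontinuity is derived at fixed particle number, in the dilute thermodynamic limit, for a compact manifold of any size and shape and for any repulsive short--range interaction. If the Ricci curvature is non--negative, the discontinuity per particle lies strictly between the value without extra dimensions and the value predicted by Guti\'errez, Camacho and R\'{\i}os. Both bounds are sharp, so that a single value of the discontinuity gives a lower bound on the number of extra dimensions. For any curvature, the discontinuity on an interval of particle numbers determines the whole Laplace spectrum of the compact space. Finally, we bound the signal in terms of the diameter of that space and show that Planck--size dimensions cannot be detected in this way.
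\end{abstract}

\maketitle

\section{\bf Introduction}

The search for a quantum theory of gravity still proceeds with very little help from experiment \cite{Amelino}. String Theory does make one qualitative prediction, the existence of compact spatial dimensions \cite{Zwiebach}, and it is natural to ask which laboratory quantities could respond to them. Ultra--cold gases are candidates because their thermodynamics depends on the density of states. For instance, if that density is proportional to $\epsilon^{\nu-1}$ with $\nu>2$, then the specific heat per particle of an ideal Bose gas drops at the condensation temperature $T_c$ by $k_BF(\nu)$ \cite{Bagnato}, where
\begin{equation}
F(\nu)=\nu^2\,\frac{\zeta(\nu)}{\zeta(\nu-1)} .\label{F}
\end{equation}

Guti\'errez, Camacho and R\'{\i}os \cite{GCR} applied this idea to $N$ atoms with $s$ harmonically trapped dimensions and $l$ compact ones forming a box. Replacing the levels of the box by a continuum, they found a discontinuity $\Delta C=-Nk_BF(s+l/2)$, up to a term that vanishes per particle at large $N$. They proposed to read $l$ from the slope of $\Delta C$ against $N$, even for a box of Planck size.

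Related questions have been studied by other authors. Shiraishi \cite{Shiraishi} considered condensation in Kaluza--Klein backgrounds. The work closest to ours is that of Fucci and Kirsten \cite{Fucci}, who treated a trapped ideal gas with a general compact factor. They obtained the first terms of the high--temperature expansions of $T_c$ and of the specific heat, and observed that $T_c(N)$ carries geometric information. In the opposite regime, Das and Fridman \cite{Das} found an exponentially small shift of $T_c$ for an untrapped gas with a small compact sphere. Akant et al.\ \cite{Akant} used heat kernel estimates under non--negative Ricci curvature to bound the depletion of a condensate. The results on extra dimensions just mentioned concern the two extreme regimes of size. They do not control the discontinuity in between, where neither the size nor the metric of the compact space can be assumed known.

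Here we obtain statements that hold at every size. We first derive the discontinuity for an arbitrary compact manifold $K$, Eq.~(\ref{J}), starting from the interacting $N$--body Hamiltonian. We then prove that, for non--negative Ricci curvature,
\[
F(s)<\frac{|\Delta C|}{Nk_B}<F(s+l/2),
\]
and that neither bound can be improved. This class contains tori, spheres, Calabi--Yau and $G_2$ manifolds, and the box of Ref.~\cite{GCR}. We extend the upper bound to arbitrary curvature. Next we show that the graph of $\Delta C$ against $N$ determines every Kaluza--Klein level and its multiplicity. Lastly, we bound the effect of a small $K$, both in the thermodynamic limit and at finite $N$. To our knowledge, the two--sided bound and the determination of the spectrum are new.

\section{\bf Extra dimensions and heat trace for a dilute bosonic gas}

We use units with $\hbar=2m=k_B=1$ and write $\beta=1/T$. The atoms move in $\mathbb R^s\times K$ with $s\ge3$. The space $K$ is a closed connected Riemannian manifold of dimension $l\geq1$. We also allow the box of Ref.~\cite{GCR}, with levels $\pi^2\sum_jq_j^2/R_j^2$, $q_j=0,1,\dots$, and count it as Ricci--flat. Let $0=\lambda_0<\lambda_1\le\dots$ be the eigenvalues of $-\Delta_K$, and put
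\begin{equation}
\Theta(t)=\sum_{i\ge0}e^{-t\lambda_i},\qquad d(t)=-\frac{t\,\Theta'(t)}{\Theta(t)}>0,\qquad \nu=s+\frac l2 .
\end{equation}
The trap frequencies $\omega_1,\dots,\omega_s$ have fixed ratios and geometric mean $\omega$. With $U(\xi)=\frac14\sum_b(\omega_b/\omega)^2\xi_b^2$, the Hamiltonian is
\begin{equation}
H_N=\sum_{i=1}^N\bigl[-\Delta_{x_i}+U(\omega x_i)-\Delta_{y_i}\bigr]+\sum_{i<j}v_N(x_i-x_j,y_i,y_j),
\end{equation}
where $x_i\in\mathbb R^s$ and $y_i\in K$. The exchange--symmetric potential $v_N$ is non--negative and vanishes for $|x_i-x_j|>r_N$. It is otherwise arbitrary, and may have a hard core. We study the bosonic partition function $Z_N={\rm Tr}\,e^{-\beta H_N}$ in the limit
\begin{equation}
N\to\infty,\qquad \rho=N\omega^s,\ \beta,\ K\ \text{fixed},\qquad r_N\to0 .\label{limit}
\end{equation}
The last condition says that the range of the interaction is small compared with the thermal wavelength.

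Our first task is to find the free energy. For $\alpha\ge0$ define
\begin{equation}
p(\beta,\alpha)=\sum_{n\ge1}\frac{e^{-n\alpha}}{n}\,\frac{\Theta(n\beta)}{(n\beta)^s},\qquad \rho_\alpha=-\partial_\alpha p(\beta,\alpha).
\end{equation}
The function $\rho_\alpha$ decreases strictly to zero as $\alpha$ grows. Hence $p+\alpha\rho$ has a unique minimizer $\alpha_*\ge0$, and either $\rho_{\alpha_*}=\rho$, or $\alpha_*=0$ and $\rho_0\le\rho$.

An upper bound on $Z_N$ is immediate. Dropping $v_N\geq 0$ increases $Z_N$, and the ideal canonical partition function is at most $e^{\alpha N}$ times the grand canonical one at fugacity $e^{-\alpha}$. The oscillator trace is $\prod_b[2\sinh(t\omega_b/2)]^{-1}\le(t\omega)^{-s}$. Therefore
\begin{equation}
\omega^s\ln Z_N\le p(\beta,\alpha_*)+\alpha_*\rho .\label{upper}
\end{equation}

For the lower bound we use the standard device of confining the atoms to separate cells \cite{Ruelle}. Tile $\mathbb R^s$ with cubes of side $L+1$, and place a concentric cube $Q$ of side $L$ inside each of them. When $r_N<1$, atoms in different cubes $Q$ do not interact. Let $z_n(r)$ be the partition function of $n$ untrapped bosons in $Q\times K$, with Dirichlet conditions on $\partial Q$ and wave functions that vanish whenever $|x_i-x_j|\le r$. Let $z_n$ be the same quantity without the last constraint, and let $U_Q=\sup_{x\in Q}U(\omega x)$. The min--max principle gives
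\begin{equation}
Z_N\ge\sum_{\sum_Q n_Q=N}\ \prod_Q z_{n_Q}(r_N)\,e^{-\beta n_QU_Q}.\label{cells}
\end{equation}
A smooth symmetric function can be cut off in the regions $|x_i-x_j|\le r$ at a cost $O(r^{s-2})$ in squared $H^1$ norm. So, for fixed $n$, each eigenvalue converges to its unconstrained value as $r\to0$, and $z_n(r)\uparrow z_n$. We shall keep only terms of (\ref{cells}) in which all $n_Q$ are bounded independently of $N$. In these terms, replacing $z_n(r_N)$ by $z_n$ changes the product by a factor $e^{o(N)}$.

Fix $0<\delta<1$, an integer $M$, and $\alpha>\alpha_*$, so that $\rho_\alpha<\rho$. Call a cube with center $x_Q$ inner if $|\omega x_Q|<\delta$, and outer if $\delta\le|\omega x_Q|\le1/\delta$. All other cubes are left empty. The number of inner cubes is asymptotically proportional to $N$, so they can hold any number of atoms up to $N$ with bounded occupations. Keeping only the ground state in $z_n$ shows that, for large $N$, each atom placed there contributes a factor of at least $e^{-\beta\eta}$, where
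\begin{equation}
\eta=s\pi^2/L^2+\delta^2\max_b(\omega_b/\omega)^2 .
\end{equation}

Give the outer cubes independent random occupations $0\le n_Q\le M$ with weights $z_{n_Q}e^{-n_Q(\alpha+\beta U_Q)}$. Let $\Xi$ be the product of the normalizing sums, and let $S$ be the total outer occupation. Convergence of Riemann sums gives
\begin{equation}
\omega^s\ln\Xi\to\tilde p(\alpha)=\frac1{(L+1)^s}\int_{\delta\le|\xi|\le1/\delta}\ln\sum_{n=0}^Mz_ne^{-n(\alpha+\beta U(\xi))}\,d\xi ,
\end{equation}
and likewise $\omega^s\,\mathbb E S\to-\tilde p\,'(\alpha)$. Moreover ${\rm Var}\,S=O(N)$. When $M\to\infty$, the integrand becomes
\begin{equation}
\sum_{n\ge1}\frac1n\,e^{-n(\alpha+\beta U(\xi))}\,\Theta(n\beta)\Bigl(\sum_{q\ge1}e^{-n\beta\pi^2q^2/L^2}\Bigr)^s .
\end{equation}
The last factor is at most $L^s(4\pi n\beta)^{-s/2}$ and is asymptotic to this value as $L\to\infty$. Also $\int e^{-tU}d\xi=(4\pi/t)^{s/2}$. By dominated convergence, $\tilde p\to p$ for every $\alpha>0$ when $M\to\infty$, $\delta\to0$ and $L\to\infty$, in this order. All these functions are convex and differentiable in $\alpha$, so the derivatives converge as well.

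Given $0<\varepsilon<(\rho-\rho_\alpha)/2$, we can thus choose $L$, $\delta$ and $M$ so that $\eta$, $|\tilde p-p|$ and $|\tilde p\,'+\rho_\alpha|$ are all smaller than $\varepsilon$. By Chebyshev's inequality, the event $|\omega^sS-\rho_\alpha|<2\varepsilon$ has probability at least $1/2$ for large $N$, and on this event $S<N$. We complete each such configuration by putting $N-S$ atoms in the inner cubes. Then (\ref{cells}) yields
\begin{equation}
Z_N\ge\tfrac12\,\Xi\,\exp\bigl[\alpha\omega^{-s}(\rho_\alpha-2\varepsilon)-\beta\varepsilon N-o(N)\bigr].
\end{equation}
Letting $N\to\infty$ and then $\varepsilon\to0$, we get $\liminf\omega^s\ln Z_N\ge p(\beta,\alpha)+\alpha\rho_\alpha$. Now let $\alpha\downarrow\alpha_*$. Since $\alpha_*\rho_{\alpha_*}=\alpha_*\rho$, this matches (\ref{upper}), and we have proved that
\begin{equation}
\lim\omega^s\ln Z_N=\phi(\beta):=\min_{\alpha\ge0}\,[\,p(\beta,\alpha)+\alpha\rho\,].\label{free}
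\end{equation}

We can now compute the discontinuity. Introduce the sums
\begin{equation}
A_0=\sum_{n\ge1}\frac{\Theta(n\beta)}{n^s},\qquad
A_1=\sum_{n\ge1}\frac{s\Theta(n\beta)-n\beta\,\Theta'(n\beta)}{n^s},\qquad
A_2=\sum_{n\ge1}\frac{\Theta(n\beta)}{n^{s-1}} .\label{A}
\end{equation}
The critical density $\rho_c(\beta)=\beta^{-s}A_0$ decreases strictly from $\infty$ to $0$. The equation $\rho_c(\beta_c)=\rho$ therefore defines a unique $\beta_c=1/T_c$, and $\alpha_*=0$ exactly when $\beta\ge\beta_c$. Because $s>2$, the second derivatives of $p$ are continuous up to $\alpha=0$. It follows that $\phi'=p_\beta(\beta,\alpha_*)$ is continuous, where subscripts on $p$ denote derivatives. As $\ln Z_N$ is convex in $\beta$, the energy per particle converges to $-\phi'/\rho$. The specific heat per particle, defined as the slope of this limiting curve, is $\beta^2\phi''/\rho$.

Below $T_c$ we have $\phi''=p_{\beta\beta}$. Above $T_c$, differentiating $p_\alpha(\beta,\alpha_*)=-\rho$ gives $\phi''=p_{\beta\beta}-p_{\alpha\beta}^2/p_{\alpha\alpha}$. At $\alpha=0$ one has $\beta p_{\alpha\beta}=\beta^{-s}A_1$ and $p_{\alpha\alpha}=\beta^{-s}A_2$. Writing $\Delta C=C(T_c^+)-C(T_c^-)=-NJ$, we obtain
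\begin{equation}
J=\frac{A_1^2}{A_0A_2}=\frac{\bigl[s+\langle d(n\beta)\rangle\bigr]^2}{\langle n\rangle},\qquad\beta=\beta_c .\label{J}
\end{equation}
Here $\langle\,\cdot\,\rangle$ is the average over $n\ge1$ with probabilities $n^{-s}\Theta(n\beta)/A_0$. From now on $\beta$ stands for $\beta_c$, except in the finite--$N$ argument at the end of this section.

Two limits provide a check. As $\beta\to\infty$, the triple $(A_0,A_1,A_2)$ tends to $(\zeta(s),s\zeta(s),\zeta(s-1))$. For the opposite limit, recall that a closed manifold with mean scalar curvature $\bar{\mathcal R}$ satisfies \cite{McKean}
\begin{equation}
\Theta(t)=\frac{{\rm Vol}(K)}{(4\pi t)^{l/2}}\Bigl[1+\frac{\bar{\mathcal R}}{6}\,t+O(t^2)\Bigr],\qquad t\to0,\label{heat}
\end{equation}
and that this expansion may be differentiated. For the box, Poisson summation shows that $\Theta$ is a product of factors
\begin{equation}
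\frac12+\frac{R_j}{2\sqrt{\pi t}}\sum_{q\in\mathbb Z}e^{-q^2R_j^2/t},\label{box}
\end{equation}
so the leading term is the same. In both cases $\Theta+t|\Theta'|\le{\rm const}\,(1+t^{-l/2})$ for all $t>0$. Dominated convergence, applied to $\beta^{l/2}A_i$ as $\beta\to0$, gives the second of the limits
\begin{equation}
\lim_{\rho\to0}J=F(s),\qquad\lim_{\rho\to\infty}J=F(s+l/2).\label{ends}
\end{equation}
Thus the slope found in Ref.~\cite{GCR} is the limit of (\ref{J}) in which the thermal wavelength is much smaller than $K$.

We turn to the bounds at intermediate sizes. For positive sequences $u_n$ and $f_n$ with convergent sums,
\begin{equation}
\sum_nu_n\sum_nnu_nf_n-\sum_nnu_n\sum_nu_nf_n=\frac12\sum_{n,n'}u_nu_{n'}(n-n')(f_n-f_{n'}).\label{cov}
\end{equation}
So multiplying the weights $u_n$ by a non--constant, non--decreasing $f_n$ strictly raises the mean of $n$, while a decreasing $f_n$ strictly lowers it. Taking powers of $n$ for $u_n$ and $f_n$ shows that $\zeta(\nu-1)/\zeta(\nu)$ is strictly decreasing for $\nu>2$. In particular, $F$ is strictly increasing. Taking $u_n=n^{-s}$ and $f_n=\Theta(n\beta)$ gives
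\begin{equation}
\langle n\rangle<\frac{\zeta(s-1)}{\zeta(s)} .\label{nupper}
\end{equation}
Since $d>0$, Eq.~(\ref{J}) implies $J>F(s)$ for every $K$.

The upper bound uses the curvature. Suppose that ${\rm Ric}\ge-k$ with $k\ge0$. Every positive solution $u$ of the heat equation on a closed $K$ obeys
\begin{equation}
|\nabla\ln u|^2-\Bigl(1+\frac23kt\Bigr)\partial_t\ln u\le\frac l{2t}\Bigl(1+kt+\frac13k^2t^2\Bigr).\label{LY}
\end{equation}
For $k=0$ this is the Li--Yau inequality \cite{LiYau}. The general case is due to Bakry and Qian \cite{BakryQian}; see also Theorem 1.2 of Ref.~\cite{LiXu}. We apply it to the heat kernel $u=h_t(\cdot,y)$, drop the gradient term, multiply by $u$, evaluate at $y$, and integrate over $y$. Using $1+kt+k^2t^2/3\le(1+2kt/3)(1+kt/2)$, we find
\begin{equation}
d(t)\le\frac l2+\frac{lk}{4}\,t .\label{d}
\end{equation}
For the box, (\ref{d}) holds with $k=0$, because $\sqrt t$ times (\ref{box}) is increasing.

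Put $\chi=lk\beta/4$. Inequality (\ref{d}) controls both parts of (\ref{J}). In the numerator, it gives $s+\langle d(n\beta)\rangle\le\nu+\chi\langle n\rangle$, and $\langle n\rangle$ is bounded by (\ref{nupper}). For the denominator, it shows that $f_n=n^{l/2}e^{\chi n}\Theta(n\beta)$ is non--decreasing. This sequence is unbounded, hence not constant. Equation (\ref{cov}) with $u_n=n^{-\nu}e^{-\chi n}$ then gives $\langle n\rangle>g_{\nu-1}(e^{-\chi})/g_\nu(e^{-\chi})$, where $g_\nu(z)=\sum_nz^n/n^\nu$. Hence, for every $K$,
\begin{equation}
F(s)<J<\Bigl[\nu+\chi\,\frac{\zeta(s-1)}{\zeta(s)}\Bigr]^2\frac{g_\nu(e^{-\chi})}{g_{\nu-1}(e^{-\chi})}.\label{general}
\end{equation}
Setting $k=0$, we arrive at
\begin{equation}
F(s)<J<F(s+l/2)\qquad\text{for all $\rho>0$, whenever ${\rm Ric}\ge0$.}\label{main}
\end{equation}
By (\ref{ends}) and continuity, every such $K$ attains all values in this interval. Both bounds are therefore sharp.

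The curvature hypothesis cannot be removed from (\ref{main}). To see this, insert (\ref{heat}) and its derivative into (\ref{A}), and let $\beta\to0$. The terms with $n\beta\ge1$ make a relative contribution $O(\beta^{\nu-2})$, which is $o(\beta)$ since $\nu\geq7/2$. Dominated convergence applies to the remaining terms. With $e=\bar{\mathcal R}\beta/6$, and up to a common factor and errors $o(\beta)$, the three sums are
\[
\zeta(\nu)+e\,\zeta(\nu-1),\qquad\nu\zeta(\nu)+e\,(\nu-1)\zeta(\nu-1),\qquad\zeta(\nu-1)+e\,\zeta(\nu-2).
\]
Consequently,
\begin{equation}
\frac{J}{F(\nu)}=1-\frac{\bar{\mathcal R}\beta}{6}\Bigl[\frac{\zeta(\nu-2)}{\zeta(\nu-1)}-\frac{\nu-2}{\nu}\,\frac{\zeta(\nu-1)}{\zeta(\nu)}\Bigr]+o(\beta).\label{over}
\end{equation}
The bracket is positive by the monotonicity noted after (\ref{cov}). Every closed manifold with $\bar{\mathcal R}<0$ thus has $J>F(s+l/2)$ for large $\rho$.

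Next we ask how much of $K$ is fixed by the function $J(\rho)$, with no assumption on curvature and no measurement of $T_c$. Let $K$ and $\tilde K$ be two compact spaces, possibly of different dimensions, whose functions $J$ and $\tilde J$ agree on an interval of $\rho$. The series (\ref{A}) converge locally uniformly for ${\rm Re}\,\beta>0$, and $d\ln\rho_c/d\ln\beta=-A_1/A_0<-s$. Hence $J$ and $\tilde J$ are real analytic functions of $\rho$, and they agree on all of $(0,\infty)$.

Suppose the two spectra differ. Let $\lambda$ be the lowest eigenvalue at which the multiplicity for $K$ minus that for $\tilde K$ is some $\gamma\ne0$. Both spaces are connected, so $\lambda>0$. At a common value $\beta\to\infty$, the terms $n=1$ dominate the differences:
\begin{equation}
A_0-\tilde A_0\sim A_2-\tilde A_2\sim\gamma e^{-\lambda\beta},\qquad A_1-\tilde A_1\sim\gamma\lambda\beta\,e^{-\lambda\beta}.
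\end{equation}
We must compare the two spaces at equal $\rho$, that is, at $\beta$ and $\tilde\beta$ with $\rho_c(\beta)=\tilde\rho_c(\tilde\beta)$. The bound on the logarithmic derivative of $\tilde\rho_c$ gives
\[
|\ln(\tilde\beta/\beta)|\le s^{-1}\bigl|\ln\bigl(A_0(\beta)/\tilde A_0(\beta)\bigr)\bigr|=O(e^{-\lambda\beta}).
\]
Since $\beta\,d\tilde A_i/d\beta\to0$, replacing $\beta$ by $\tilde\beta$ changes $\tilde J$ by only $o(e^{-\lambda\beta})$. The difference in $A_1$ therefore dominates, and
\begin{equation}
J(\rho)-\tilde J(\rho)\sim\frac{2s\,\gamma}{\zeta(s-1)}\,\lambda\beta\,e^{-\lambda\beta}\ne0,\qquad\rho\to0 .\label{diff}
\end{equation}
This is a contradiction. Conversely, (\ref{J}) depends only on the spectrum. We conclude that
\begin{equation}
J=\tilde J\ \text{on an interval of $\rho$}\quad\Longleftrightarrow\quad K\ \text{and}\ \tilde K\ \text{are isospectral}.\label{inverse}
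\end{equation}

It remains to bound the signal of a small $K$. Put $\sigma=\sum_{i\ge1}(s+\beta\lambda_i)e^{-\beta\lambda_i}$. The function $(s+w)e^{-w}$ decreases for $w\geq0$, so $A_1\le\zeta(s)(s+\sigma)$. Together with $A_0\ge\zeta(s)$ and $A_2\ge\zeta(s-1)$, this gives $J\le F(s)(1+\sigma/s)^2$.

Let $K$ be closed, with ${\rm Ric}\ge0$ and diameter $D$. Then $\lambda_1\ge\pi^2/D^2$ \cite{ZhongYang}, and the Harnack inequality of Ref.~\cite{LiYau} gives
\[
h_t(y,y)\le2^{l/2}e^{D^2/4t}\,h_{2t}(y',y)\qquad\text{for all }y,y'\in K .
\]
Integrating over $y'$ and $y$ yields $\Theta(t)\le2^{l/2}e^{D^2/4t}$. Set $t_0=D^2/\pi^2$ and $X=\beta/t_0$, and assume $X\ge2$. The function $(s+Xw)e^{-(X-1)w}$ decreases for $w\ge1$, and $\lambda_it_0\ge1$ for $i\geq1$. Hence $\sigma\le(s+X)e^{1-X}\Theta(t_0)$. As $e^{1+\pi^2/4}<33$, we obtain, in ordinary units,
\begin{equation}
1<\frac{J}{F(s)}\le\Bigl[1+33\cdot2^{l/2}\Bigl(1+\frac Xs\Bigr)e^{-X}\Bigr]^2,\qquad X=\frac{\pi^2\hbar^2}{2mD^2k_BT_c}\ge2 .\label{small}
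\end{equation}
The same steps give $\Theta(\beta)-1\le33\cdot2^{l/2}e^{-X}$. Both estimates also hold for the box. Indeed, its spectrum is contained in that of the flat torus with periods $2R_j$, which has the same diameter. The exponent in (\ref{small}) is optimal: a circle has $\beta\lambda_1=X$, and the derivation of (\ref{diff}) applies with $\tilde K$ a point.

This suppression does not rely on the limit (\ref{limit}). Fix $N$ and any temperature. Let the repulsive potential have any range and strength, but be independent of the coordinates $y_i$. Then $H_N=H^x-\sum_i\Delta_{y_i}$, and summing over permutations $\tau$ gives
\begin{equation}
Z_N=\frac1{N!}\sum_\tau{\rm Tr}\bigl(P_\tau e^{-\beta H^x}\bigr)\prod_{\text{cycles $c$ of $\tau$}}\Theta(|c|\beta).
\end{equation}
The traces are taken on $L^2(\mathbb R^{sN})$. They are non--negative, because $e^{-\beta H^x}$ has a non--negative kernel by the Feynman--Kac formula. Each product lies between $1$ and $\Theta(\beta)^N$. So $Z_N^0\le Z_N\le\Theta(\beta)^NZ_N^0$, where $Z_N^0$ refers to the gas without $K$. The subspace in which all atoms occupy the constant mode of $K$ is invariant. On it, the Gibbs state reduces to that of the gas without $K$, and it has weight $Z_N^0/Z_N\ge1-N[\Theta(\beta)-1]$. The probabilities $P$ and $P^0$ of any outcome of any measurement on the two equilibrium states thus satisfy
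\begin{equation}
|P-P^0|\le N\,[\Theta(\beta)-1]\le33\cdot2^{l/2}Ne^{-X}.\label{finite}
\end{equation}
The second inequality assumes ${\rm Ric}\ge0$ and $X\ge2$, with $X$ evaluated at the temperature of the gas.

\section{\bf Discussion}

Our main results are the bounds (\ref{main}) and (\ref{general}), together with the equivalence (\ref{inverse}). They show that, for non--negative Ricci curvature, the slope of Ref.~\cite{GCR} is a supremum that is never attained. They also show that the graph of $\Delta C$ against $N$ in a fixed trap is never exactly a straight segment. If $\rho J(\rho)$ were affine on an interval, analyticity would make it affine everywhere. It vanishes as $\rho\to0$, so $J$ would be constant, contrary to (\ref{ends}).

For $s=3$, the values of (\ref{F}) are as follows.
\[
\begin{array}{c|cccccccc}
l&0&1&2&3&4&5&6&7\\\hline
F(3+l/2)&6.58&10.29&14.41&18.96&23.95&29.40&35.32&41.71
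\end{array}
\]
The experimental procedure suggested by (\ref{main}) needs only one value of $N$. If ${\rm Ric}\ge0$, a measured $J$ implies
\begin{equation}
l>2\bigl[F^{-1}(J)-s\bigr],
\end{equation}
whatever the size and metric of $K$. For example, $J\ge30$ requires at least six extra dimensions. This matters for Calabi--Yau and $G_2$ compactifications, whose metrics and spectra are generally not known in closed form. No single value of $J$ can bound $l$ from above, since multiplying $K$ by a sufficiently small torus changes $J$ arbitrarily little.

The whole curve contains more information. By (\ref{inverse}) and (\ref{heat}), it fixes the dimension, the volume and the total scalar curvature of a closed $K$, as well as all Kaluza--Klein levels. What such a spectrum says about geometry is the classical question of Kac \cite{Kac}, discussed for extra dimensions in Ref.~\cite{Rabadan}. Nothing beyond the spectrum can be recovered. Milnor's two sixteen--dimensional tori \cite{Milnor}, for instance, give identical curves. We stress that (\ref{inverse}) is a uniqueness statement for exact data, and we make no claim about its stability under noise.

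To assess feasibility, take $^{87}$Rb at $T_c\simeq280$ nK, as in the experiment of Ensher et al.\ \cite{Ensher}. Then $X\simeq(0.31\,\mu{\rm m}/D)^2$. For $l=6$ and ${\rm Ric}\geq0$, Eq.~(\ref{small}) shows that the relative change of the discontinuity is below $10^{-12}$ whenever $D\le50$ nm. For a Planck--size diameter, $X\simeq4\times10^{56}$. The discontinuity is then the ordinary $6.58\,Nk_B$, and not the value of about $35\,Nk_B$ predicted in Ref.~\cite{GCR}. The continuum approximation used there requires $k_BT_c$ to exceed the level spacing of $K$, and the opposite is true by more than fifty orders of magnitude. This agrees with the Boltzmann suppression of the shift in $T_c$ found in Ref.~\cite{Das}. Equation (\ref{finite}) adds that, under its hypotheses, no other equilibrium measurement on the interacting gas can do better. Equation (\ref{J}) is more likely to find use with engineered compact dimensions \cite{Leizerovitch}, whose level spacing can be chosen.

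The treatment of the interaction has a definite range of validity. For $s=3$, the limit (\ref{limit}) allows $Nr_N/\sqrt{\hbar/m\omega}$ to be as large as $o(N^{5/6})$, whereas Ref.~\cite{GCR} requires the corresponding ratio for the scattering length to be below one. Our derivation therefore extends into the Thomas--Fermi regime. It controls only the leading order of the free energy. Much finer results, without compact dimensions, are known in the Gross--Pitaevskii regime \cite{DSY}. The order of limits also matters, since $J$ is the jump in the slope of the limiting energy curve. At finite $N$ that curve is smooth. At a fixed nonzero ratio of interaction range to thermal wavelength, the jump is expected to be rounded \cite{Sandoval}, and we do not estimate this rounding. As in Ref.~\cite{GCR}, we have assumed that the atoms propagate non--relativistically in all dimensions.

To summarize, the discontinuity of the specific heat of a dilute trapped Bose gas determines the spectrum of a compact space. For non--negative Ricci curvature, each of its values gives a sharp lower bound on the number of compact dimensions. This information becomes accessible only when the lowest Kaluza--Klein levels are thermally populated, which excludes dimensions of Planck size.

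\begin{thebibliography}{99}

\bibitem{Amelino} G. Amelino--Camelia, Living Rev. Relativity \textbf{16}, 5 (2013).

\bibitem{Zwiebach} B. Zwiebach, \emph{A First Course in String Theory} (Cambridge University Press, Cambridge, 2009).

\bibitem{Bagnato} V. Bagnato, D. E. Pritchard, and D. Kleppner, Phys. Rev. A \textbf{35}, 4354 (1987).

\bibitem{GCR} S. Guti\'errez, A. Camacho, and H. R\'{\i}os, \emph{String theory phenomenology and quantum many--body systems}, arXiv:1707.07757.

\bibitem{Shiraishi} K. Shiraishi, Prog. Theor. Phys. \textbf{77}, 975 (1987).

\bibitem{Fucci} G. Fucci and K. Kirsten, \emph{Bose--Einstein condensation on product manifolds}, arXiv:1106.0038.

\bibitem{Das} S. Das and M. Fridman, \emph{Test of quantum gravity in statistical mechanics}, arXiv:2104.04634.

\bibitem{Akant} L. Akant, E. Ertu\u{g}rul, F. Tapramaz, and O. T. Turgut, \emph{Bose--Einstein condensation on a manifold with nonnegative Ricci curvature}, arXiv:1306.4839.

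\bibitem{Ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969).

\bibitem{McKean} H. P. McKean and I. M. Singer, J. Differential Geom. \textbf{1}, 43 (1967).

\bibitem{LiYau} P. Li and S.--T. Yau, Acta Math. \textbf{156}, 153 (1986).

\bibitem{BakryQian} D. Bakry and Z. Qian, Rev. Mat. Iberoamericana \textbf{15}, 143 (1999).

\bibitem{LiXu} J. Li and X. Xu, \emph{Differential Harnack inequalities on Riemannian manifolds I: linear heat equation}, arXiv:0901.3849.

\bibitem{ZhongYang} J. Q. Zhong and H. C. Yang, Sci. Sinica Ser. A \textbf{27}, 1265 (1984).

\bibitem{Kac} M. Kac, Amer. Math. Monthly \textbf{73}, no. 4, part II, 1 (1966).

\bibitem{Rabadan} R. Rabad\'an and G. Shiu, \emph{(Re)constructing dimensions}, arXiv:hep-th/0212144.

\bibitem{Milnor} J. Milnor, Proc. Natl. Acad. Sci. USA \textbf{51}, 542 (1964).

\bibitem{Ensher} J. R. Ensher et al., Phys. Rev. Lett. \textbf{77}, 4984 (1996).

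\bibitem{Leizerovitch} S. Leizerovitch and B. Reznik, \emph{Kaluza--Klein tower of masses in compactified Bose--Einstein condensates}, arXiv:1711.00078.

\bibitem{DSY} A. Deuchert, R. Seiringer, and J. Yngvason, \emph{Bose--Einstein condensation in a dilute, trapped gas at positive temperature}, arXiv:1803.05180.

\bibitem{Sandoval} N. Sandoval--Figueroa and V. Romero--Roch\'{\i}n, \emph{Thermodynamics of ultracold trapped gases. Generalized mechanical variables, equation of state and heat capacity}, arXiv:0809.4739.

\end{thebibliography}
\end{document}
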